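# Relativistic solitons in Bose–Einstein condensates at a Dirac point: nonlinear stability and Lorentz invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose–Einstein condensate at the Dirac point of a honeycomb nanoribbon supports dark and bright pseudospin domain walls. We determine their nonlinear stability for every cubic interaction that respects the discrete symmetries of the ribbon equation. The walls are stable if and only if the interaction is Lorentz invariant. In that case a Bogomolny identity and a reduction to the complexified sine-Gordon equation keep small perturbations small for all time, for single solitons and for well-separated trains of any number of them. The stable cases include exactly the profiles studied by Haddad and Carr, once a current–current interaction is added to their model. On one side of the Lorentz-invariant line, which contains the purely on-site model, the bulk has complex frequencies. On the other side its frequencies are all real, and we prove that an explosive three-wave resonance makes the solitons unstable nonetheless.

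## 1. Introduction

A domain wall between two degenerate states carries a topological charge that prevents it from unwinding. The charge alone does not keep the wall in shape. For kinks in scalar field theory and for dark solitons in an ordinary Bose–Einstein condensate (BEC), this comes from a variational principle built on the energy [1–3]. Near a Dirac point that argument fails, because the lower cone supplies states of arbitrarily negative energy.

Haddad, Weaver and Carr [4] found dark and bright domain walls in the nonlinear Dirac equation (NLDE) for a BEC in an armchair nanoribbon. Haddad and Carr [5] then discretized the linearized equations, found no imaginary frequencies, and concluded that both solitons are dynamically stable. For the on-site interaction used there, this conclusion needs correction: the bulk dispersion relation in Sec. 5 of [5] is complex for $c_l|p|>\mu/2$. Standing waves in discrete lattices show similar oscillatory instabilities [6]. The question is therefore whether these solitons can be stable at all.

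In this article we answer that question at the nonlinear level, for all time, and for the full family of symmetric cubic interactions. The decisive property is Lorentz invariance, which the on-site interaction breaks [7].

The closest nonlinear results concern bright solitons of the massive Thirring model on a zero background. Their orbital stability was proved with a higher conserved quantity [8] and with a Bäcklund transformation [9]. On a nonzero background, the stability results we know for that model are spectral [10, 11]. One member of our family is the classical massless Gross–Neveu model, whose reduction to the sinh-Gordon equation and exact multi-kink solutions are known [12–14]. Its extension to two couplings has been studied in the limit of many flavors [15]. To our knowledge, these works leave open the nonlinear stability of the spinor domain walls considered here.

Section 2 introduces the interaction and the solitons, and Sec. 3 states the two theorems. In Sec. 4 we derive the conservation laws of the Lorentz-invariant condensate, and in Sec. 5 we use them to prove stability. Section 6 treats the spectrum far from the core and Sec. 7 the explosive resonance. We conclude in Sec. 8.

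## 2. Symmetries of the interaction and soliton profiles

We take the on-site interaction $U$ and the chemical potential $\mu$ positive, and use units with $\hbar=c_l=U=\mu=1$. The NLDE for $\psi=(\psi_A,\psi_B)$ is

$$
i\partial_t\psi_A=-\partial_x\psi_B+\frac{\partial H}{\partial\bar\psi_A},\qquad
i\partial_t\psi_B=\partial_x\psi_A+\frac{\partial H}{\partial\bar\psi_B},\tag{1}
$$

$$
H=\tfrac12\left(|\psi_A|^4+|\psi_B|^4\right)+V|\psi_A|^2|\psi_B|^2+W\,\mathrm{Re}\left(\psi_A^2\bar\psi_B^2\right).
$$

Here $V$ is an inter-sublattice density interaction and $W$ describes pair tunnelling. This is the general quartic interaction without derivatives that is invariant under phase rotations, time reversal, reflection, and the sublattice exchange $(\psi_A,\psi_B)\to(\psi_B,-\psi_A)$. Reference [5] has $V=W=0$.

Introduce the right- and left-moving fields

$$
u=\frac{\psi_A-i\psi_B}{\sqrt2}=\sqrt{\rho_R}\,e^{i\alpha},\qquad
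v=\frac{\psi_A+i\psi_B}{\sqrt2}=\sqrt{\rho_L}\,e^{i\beta},\qquad \theta=\alpha-\beta .
$$

The density is $\rho=\rho_R+\rho_L$ and the current is $J=\rho_R-\rho_L$. The other two pseudospin components are $S+iP=2u\bar v$, where $S=|\psi_A|^2-|\psi_B|^2$. In these variables

$$
H=\tfrac12\left(\rho^2-\kappa^2P^2-\nu J^2\right)=2\rho_R\rho_Lf(\theta)+\tfrac12(1-\nu)J^2,\tag{2}
$$

$$
f(\theta)=1-\kappa^2\sin^2\theta,\qquad \kappa^2=\frac{1-V-W}{2},\qquad \nu=\frac{1-V+W}{2}.
$$

We assume $V+W<1$ and take $\kappa>0$. A boost preserves $\rho_R\rho_L$ and $\theta$, so $H$ is Lorentz invariant exactly when $\nu=1$. The model of [5] has $\kappa^2=\nu=1/2$.

With $\partial_\pm=\partial_t\pm\partial_x$, Eq. (1) becomes

$$
\partial_+\rho_R=H_\theta,\qquad \partial_-\rho_L=-H_\theta,\qquad
\partial_+\alpha=-H_{\rho_R},\qquad \partial_-\beta=-H_{\rho_L}.\tag{3}
$$

Solutions are global, by a standard argument with characteristics [16, 17]. Indeed, $|\partial_+\rho_R|\le2\kappa^2\rho_R\rho_L$. Charge conservation in a backward light cone bounds $\int\rho_L\,dt$ along its right-moving edge by the initial charge in its base. Hence $\rho_R$ stays bounded in finite time, and stays positive if it starts positive. The same holds for $\rho_L$. Gronwall's inequality then gives persistence of smoothness and continuous dependence on $H^2$ perturbations. Signals travel at speed at most one.

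For a stationary solution $e^{-it}\Psi(x)$ with real $\Psi$ we have $J=0$, and (3) reduces to

$$
\theta_x=2-2\rho f,\qquad \rho_x=\rho^2f'.
$$

These equations do not contain $\nu$. They are solved by

$$
\theta_s=s\,\Theta(x),\qquad \Theta(x)=2\arctan e^{2\kappa x},\qquad
\rho_s=\frac{1}{1+s\kappa\,\mathrm{sech}\,2\kappa x}.\tag{4}
$$

The sign $s=+1$ gives the dark soliton. The sign $s=-1$ gives the bright soliton, for which we always assume $\kappa<1$. For $\kappa^2=1/2$ both satisfy $(\Psi_A^2-1)^2+(\Psi_B^2-1)^2=1$, and up to sublattice exchange they are the solitons of [4, 5].

For positions $X=(X_1<\dots<X_N)$, define a train of $N$ solitons of type $s$ by

$$
\theta^X=\sum_j\theta_s(x-X_j),\qquad \rho^X=\prod_j\rho_s(x-X_j),\qquad
\Psi^X=\sqrt{\rho^X}\left(\cos\tfrac{\theta^X}{2},\,-\sin\tfrac{\theta^X}{2}\right).
$$

Let $\Delta(X)$ be the smallest spacing. For $N=1$ we set $\Delta=\infty$, and $\Psi^X$ is then an exact soliton.

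## 3. Stability of soliton solutions

Fix $\kappa$, $s$ and $N\ge1$. Norms without a subscript are $L^2(\mathbb R)$ norms.

**Theorem 1 (stability).** *Let $\nu=1$. There are $\varepsilon_0,C>0$, depending only on $\kappa,s,N$, with the following property. Suppose that*

$$
\varepsilon:=\|\psi(0)-\Psi^X\|_{H^2}+e^{-\kappa\Delta(X)}\le\varepsilon_0 .
$$

*Then for every $t\in\mathbb R$ there are positions $X(t)$ and a real phase $\varphi(x,t)$ such that*

$$
\|e^{-i\varphi}\psi(t)-\Psi^{X(t)}\|_{H^1}+\|\partial_x\varphi\|+e^{-\kappa\Delta(X(t))}\le C\varepsilon .\tag{5}
$$

In particular, the density and the pseudospin stay within $C\varepsilon$ of a soliton train, uniformly in space and time. As for ordinary dark solitons, the overall phase is controlled through its gradient, the superfluid velocity.

**Theorem 2 (instability).** *Let $\nu\ne1$. There is $\delta_0>0$ with the following property. Fix $X$, an integer $m\ge2$ and a number $K>0$. For every small $\varepsilon>0$ there are a solution $\psi$ and a time $T$ such that $\psi(0)-\Psi^X$ is smooth and compactly supported, $\|\psi(0)-\Psi^X\|_{H^m}\le\varepsilon$, and*

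$$
\sup_x|P(T)-P^{X'}|\ge\delta_0,\qquad \|P(T)-P^{X'}\|\ge K\qquad\text{for all }X'.
$$

*Here $P^{X'}=\rho^{X'}\sin\theta^{X'}$. One can take $T\le C\ln(1/\varepsilon)$ if $\nu<1$, and $T\le C\varepsilon^{-2}$ if $\nu>1$.*

Since $P$ does not depend on the overall phase, Theorem 2 rules out (5). Thus the solitons are stable exactly on the line $W-V=U$. Two points on this line deserve mention.

- At $V=-U/2$, $W=U/2$, the dark and bright profiles are identical to those of [5], and both are stable for all time. The only change in the model is the term $-UJ^2/4$, which vanishes on the solitons themselves.
- At $V=-U$, $W=0$, the equation is the massless Gross–Neveu model, and Theorem 1 gives the stability of its kink.

## 4. Conserved quantities of the Lorentz-invariant condensate

Throughout Secs. 4 and 5 we set $\nu=1$. We first consider smooth data that equal the limiting values of $\Psi^X$ outside a bounded interval. All densities integrated below then have compact support, and $\theta$ runs from $0$ to $sN\pi$ at all times.

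### 4.1. Chiral invariants

Equations (3) read

$$
\partial_+\rho_R=-\partial_-\rho_L=2\rho_R\rho_Lf',\qquad \partial_+\alpha=-2\rho_Lf,\qquad \partial_-\beta=-2\rho_Rf .
$$

Define

$$
a^2=-2\rho_R\,\partial_-\alpha=4\rho_R(\rho_Lf+\alpha_x),\qquad
b^2=-2\rho_L\,\partial_+\beta=4\rho_L(\rho_Rf-\beta_x).\tag{6}
$$

These are the chiral components of the stress tensor. Using $\partial_-\theta=\partial_-\alpha+2\rho_Rf$, we find

$$
\partial_+a^2=-4\rho_R\rho_Lf'\,\partial_-\alpha+4\rho_R\left(-2\rho_R\rho_Lff'+\rho_Lf'\,\partial_-\theta\right)=0 .
$$

In the same way $\partial_-b^2=0$. On the solitons (4) we have $a^2=b^2=\rho^2f+\rho\theta_x=1$. For nearby data we may therefore take $a,b>0$, and their profiles are transported rigidly to the right and to the left.

Now set

$$
p=\frac{2\rho_R}{a},\qquad q=\frac{2\rho_L}{b},\qquad D_+=\frac1b\,\partial_+,\qquad D_-=\frac1a\,\partial_- .
$$

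The operators $D_\pm$ commute, and the NLDE gives

$$
D_+\theta=\frac1q-qf,\qquad D_-\theta=pf-\frac1p,\qquad D_+\ln p=qf',\qquad D_-\ln q=-pf'.\tag{7}
$$

### 4.2. A Bogomolny identity

We look for a sum of squares in the manner of [1]. As in the energy–Casimir method [18], we use the invariants $a,b$ to obtain a definite sign. Put

$$
w(\theta)=\frac{1}{1+s\kappa|\sin\theta|},\qquad g(\theta)=2s\kappa|\sin\theta| .
$$

The function $w$ is Lipschitz and lies in a compact interval $[w_1,w_2]\subset(0,\infty)$. It satisfies

$$
wf=2-\frac1w,\qquad \frac1w-wf=g .
$$

By (7) and the first of these relations,

$$
\frac{(p-w)^2}{pw}=-wD_-\theta+2(p-1),\qquad \frac{(q-w)^2}{qw}=wD_+\theta+2(q-1).
$$

Multiply by $a$ and $b$ respectively, add, and integrate. Since $ap+bq=2\rho$ and $\partial_+-\partial_-=2\partial_x$,

$$
\mathcal D:=\int\left[a\frac{(p-w)^2}{pw}+b\frac{(q-w)^2}{qw}\right]dx
=2\int(2\rho-a-b)\,dx+2\int_0^{sN\pi}w\,d\theta .\tag{8}
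$$

The last term is topological. The preceding one is conserved, because

$$
\partial_t(2\rho-a-b)+\partial_x(2J-a+b)=0 .
$$

Hence $\mathcal D$ is a nonnegative constant of motion. It vanishes on the soliton, where $p=q=w$. Both the dark and the bright soliton are thus minimizers of $\int(2\rho-a-b)\,dx$, each in its own topological sector.

### 4.3. The complexified sine-Gordon equation

The quantity $\mathcal D$ gives no pointwise control of the densities, so we need a higher conservation law, as in [8]. Let $\sigma=\ln(p/q)$. From (7),

$$
D_+D_-\theta=\left(pf+\frac1p\right)qf'+pf'\left(\frac1q-qf\right)=2f'\cosh\sigma .
$$

Also $D_-\sigma=D_-\ln p+pf'$, so that

$$
D_+D_-\sigma=D_-(qf')+D_+(pf')=f''\left(\frac pq-\frac qp\right)=2f''\sinh\sigma .
$$

Since $f'=-\kappa^2\sin2\theta$, the complex angle $Z=2\theta+i\sigma$ obeys

$$
D_+D_-Z=-4\kappa^2\sin Z .\tag{9}
$$

This reduction is in the spirit of the one in [12], but it holds for every $\kappa$. With $G=8\kappa^2(1-\cos Z)$, Eq. (9) gives

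$$
\partial_+\left[a\left((D_-Z)^2+G\right)\right]+\partial_-\left[b\left((D_+Z)^2+G\right)\right]=0 .
$$

We take the real part of the conserved density and use two identities:

$$
\mathrm{Re}\,G=4g^2-8\kappa^2\cos2\theta\,(\cosh\sigma-1),
$$

$$
a\left[(D_-\theta)^2+g^2\right]+b\left[(D_+\theta)^2+g^2\right]=a(D_-\theta+g)^2+b(D_+\theta-g)^2+4g\theta_x .
$$

The integral $\int g\theta_x\,dx=4\kappa N$ is again topological. It follows that

$$
\begin{aligned}
\mathcal F:=\int\Big[&a(D_-\sigma)^2+b(D_+\sigma)^2+8\kappa^2(a+b)\cos2\theta\,(\cosh\sigma-1)\\
&-4a(D_-\theta+g)^2-4b(D_+\theta-g)^2\Big]dx
\end{aligned}\tag{10}
$$

is conserved. Its terms of the wrong sign are controlled by $\mathcal D$. Indeed, while $p$ and $q$ stay in a compact subset of $(0,\infty)$, Eq. (7) gives

$$
|D_-\theta+g|+|D_+\theta-g|+|\sigma|\le C\left(|p-w|+|q-w|\right).\tag{11}
$$

## 5. Fluctuations of the soliton core

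We need one fact about approximate solutions of the first-order kink equation. It is proved in the Appendix.

**Lemma 3.** *Let $\vartheta\in C^1(\mathbb R)$ equal $0$ near $-\infty$ and $N\pi$ near $+\infty$. Suppose that $\vartheta'=2\kappa|\sin\vartheta|+h$ with $\|h\|$ sufficiently small. Then there is $X$ such that*

$$
\Big\|\vartheta-\sum_j\Theta(\cdot-X_j)\Big\|_{H^1}+e^{-\kappa\Delta(X)}\le C\|h\| .
$$

**Proof of Theorem 1.**

*(i) Initial bounds.* On the set of points nearest to $X_j$, the train agrees with a single soliton, up to sublattice exchange. The error, together with its derivatives, is $O\big(\sum_{i\neq j}e^{-2\kappa|x-X_i|}\big)$. It is therefore $O(e^{-\kappa\Delta})$ in both $L^2$ and $L^\infty$. In particular,

$$
\|\rho^X-w(\theta^X)\|_{L^2\cap L^\infty}+\|\rho^X_x-(\rho^X)^2f'(\theta^X)\|\le Ce^{-\kappa\Delta(X)} .\tag{12}
$$

Equations (7) also give

$$
2\partial_x\ln p=(ap+bq)f'-aD_-\sigma,\qquad 2\partial_x\ln q=(ap+bq)f'-bD_+\sigma .\tag{13}
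$$

Consider the quantities $a-1$, $b-1$, $a_x$, $b_x$, $p-w$, $q-w$ and $D_\pm\sigma$. They all vanish on a single soliton. By (6) and (13), they are locally Lipschitz in $(\psi,\psi_x)$ and affine in $\psi_{xx}$. Their $L^2$ norms are therefore $O(\varepsilon)$ at $t=0$. By the conservation laws of Sec. 4, for all $t$,

$$
\|a-1\|_{H^1}+\|b-1\|_{H^1}\le C\varepsilon,\qquad \mathcal D+|\mathcal F|\le C\varepsilon^2 .\tag{14}
$$

*(ii) A priori bounds.* Consider the maximal time interval around $0$ on which $w_1/2\le p,q\le2w_2$ everywhere. On it, (8) and (14) give

$$
\|p-w\|+\|q-w\|\le C\varepsilon .
$$

Equations (10), (11) and (14) then give

$$
\|D_+\sigma\|+\|D_-\sigma\|\le C\varepsilon .
$$

*(iii) Positions of the walls.* We have $2\theta_x=bD_+\theta-aD_-\theta$. By (11) and (14), $\|\theta_x-g(\theta)\|\le C\varepsilon$. Lemma 3, applied to $\vartheta=s\theta$, provides $X=X(t)$ with

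$$
\|\theta-\theta^X\|_{H^1}+e^{-\kappa\Delta(X)}\le C\varepsilon .
$$

*(iv) Densities.* Since $w$ is Lipschitz, steps (ii) and (iii) and Eq. (12) give $\|p-\rho^X\|+\|q-\rho^X\|\le C\varepsilon$. By (13),

$$
p_x=\tfrac12p(ap+bq)f'(\theta)-\tfrac12ap\,D_-\sigma .
$$

The bounds already obtained show that this differs from $(\rho^X)^2f'(\theta^X)$ by $O(\varepsilon)$ in $L^2$. The same holds for $q_x$. Using (12) again,

$$
\|p-\rho^X\|_{H^1}+\|q-\rho^X\|_{H^1}\le C\varepsilon .
$$

The Sobolev inequality now places $p$ and $q$ in $[w_1-C\varepsilon,\,w_2+C\varepsilon]$. For small $\varepsilon$ this is strictly inside the range assumed in (ii). By continuity, the time interval in (ii) is all of $\mathbb R$.

*(v) Phase.* Let $\varphi=(\alpha+\beta)/2$. By (6),

$$
4\varphi_x=a\left(\frac1p-pf\right)-b\left(\frac1q-qf\right),
$$

so $\|\varphi_x\|\le C(\|a-b\|+\|p-q\|)\le C\varepsilon$. Moreover,

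$$
e^{-i\varphi}(u,v)=\left(\sqrt{ap/2}\;e^{i\theta/2},\ \sqrt{bq/2}\;e^{-i\theta/2}\right).
$$

Together with (iii), (iv) and (14), this proves (5).

No constant depends on the interval outside which the data are constant. Such data are dense in $\Psi^X+H^2$. Continuous dependence at each fixed $t$ therefore extends (5) to all data in the theorem. ∎

## 6. Continuous spectrum far from the soliton core

We now let $\nu\ne1$ and perturb the polarized state $e^{-it}(1,0)$. Put $n=\rho-1$, $\chi=\alpha+\beta+2t$ and $Q=(n,J,\theta,\chi)$. Equations (3) become

$$
\begin{aligned}
n_t+J_x&=0,\\
J_t+n_x+2\kappa^2\theta&=-\kappa^2\left[\left((1+n)^2-J^2\right)\sin2\theta-2\theta\right],\\
\theta_t+\chi_x-2\nu J&=-2\kappa^2J\sin^2\theta,\\
\chi_t+\theta_x+2n&=2\kappa^2(1+n)\sin^2\theta .
\end{aligned}\tag{15}
$$

We write this as $Q_t=\Lambda Q+\mathcal N(n,J,\theta)$, and let $\Lambda(k)$ be the matrix of $\Lambda$ on $e^{ikx}$. The quadratic part of $\mathcal N$ is $(0,-4\kappa^2n\theta,0,2\kappa^2\theta^2)$.

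The frequencies of $e^{i(kx-\omega t)}$ are the zeros of

$$
D(k,\omega)=(\omega^2-k^2)^2-4\kappa^2(\nu\omega^2-k^2),\tag{16}
$$

namely

$$
\omega^2=k^2+2\kappa^2\nu\pm2\kappa\sqrt{\kappa^2\nu^2+(\nu-1)k^2}.\tag{17}
$$

For $\kappa^2=\nu=1/2$ this is the dispersion relation of [5]. Theorem 2 follows from a statement about the bulk alone.

**Proposition 4.** *Let $\nu\ne1$. There are $c_0,\ell_0>0$ such that for every small $\epsilon>0$ there is a smooth solution, periodic or quasi-periodic in $x$, with the following properties. Its data are within $O(\epsilon)$ of $(1,0)$ in each $C^m$ norm. At some time $T$ it satisfies $\int_IP^2dx\ge c_0|I|$ on every interval $I$ of length at least $\ell_0$. Moreover, $T\le C\ln(1/\epsilon)$ if $\nu<1$, and $T\le4/\epsilon$ if $\nu>1$.*

**Proof of Theorem 2.** Choose an interval of length $2T+\ell$ far to the left of all the solitons. Using a smooth cutoff, replace $\Psi^X$ there by the data of Proposition 4. If the interval is far enough away, the change has $H^m$ norm at most $C\epsilon\sqrt{T+\ell}$.

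By finite propagation speed, the solution at time $T$ agrees with the bulk solution on an interval $I$ of length $\ell$. Since $\|P^{X'}\|\le C$ uniformly in $X'$,

$$
\|P(T)-P^{X'}\|_{L^2(I)}\ge\sqrt{c_0\ell}-C .
$$

For a large fixed $\ell$, this gives both lower bounds with $\delta_0=\sqrt{c_0}/2$. Finally, take $\epsilon$ to be a small multiple of $\varepsilon^2$. ∎

To prove Proposition 4, we build approximate solutions of high order, following Grenier [19]. We measure errors by the sum of the moduli of the Fourier coefficients. This is an algebra norm, and it dominates the supremum norm.

**Proof of Proposition 4 for $\nu<1$.** By (17), the frequencies are complex for large $k$. The matrix $\Lambda(k)$ is skew-Hermitian up to a constant matrix, so $\|e^{t\Lambda}\|\le e^{C_0t}$. The supremum $\lambda_*$ of the real parts of its eigenvalues is thus positive and finite.

Choose $k\ne0$ and an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda>\lambda_*/2$. The eigenvector has $\theta\neq0$, since otherwise (15) forces all its components to vanish. Put $\zeta=\epsilon e^{\lambda t+ikx}$.

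We seek a real polynomial of degree $M$ in $\zeta,\bar\zeta$ whose linear part is this mode. For $j+l\ge2$, the coefficient of $\zeta^j\bar\zeta^l$ is found from lower-order coefficients by inverting $j\lambda+l\bar\lambda-\Lambda((j-l)k)$. This is possible because $(j+l)\mathrm{Re}\,\lambda>\lambda_*$. The residual in (15) is $O(|\zeta|^{M+1})$.

Choose $M$ with $(M+1)\mathrm{Re}\,\lambda>C_0+1$. Near the origin, $\mathcal N$ has Lipschitz constant at most one. By Gronwall's inequality, the exact solution with the same data differs from the polynomial by $O(|\zeta|^{M+1})$ until $|\zeta|$ reaches a small fixed value $\delta$. This happens at $T=\ln(\delta/\epsilon)/\mathrm{Re}\,\lambda$. At that time $P=\theta+O(\delta^2)$ is a sinusoid of amplitude comparable to $\delta$, up to $O(\delta^2)$. ∎

## 7. Explosive resonance of spin waves and Nambu–Goldstone modes

For $\nu>1$ and $k\ne0$, the four frequencies (17) are real and distinct. The lower sign gives a gapless Nambu–Goldstone branch with $\omega^2<k^2$. The upper sign gives a gapped spin wave with $\omega^2>k^2$, which carries negative energy. Resonances between waves of opposite energy are a classical source of explosive growth [20], and they can destabilize linearly stable states [21]. We now prove that this happens for every $\kappa>0$ and $\nu>1$.

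### 7.1. Linear modes

Set $r=2\kappa^2/(\omega^2-k^2)$. The eigenvector with $\theta=1$ is

$$
e=\left(-ikr,\ -i\omega r,\ 1,\ \frac{\omega(1-2\nu r)}{k}\right).
$$

On the dispersion curve its last entry also equals $k(1-2r)/\omega$.

Define $\Omega(Q,Q')=n\chi'-\chi n'+J\theta'-\theta J'$. For two solutions of the linearized equations, $\partial_t\Omega$ is a total $x$-derivative. The projection onto the mode $e$ is therefore

$$
F\mapsto e\,\frac{\Omega(\bar e,F)}{\Omega(\bar e,e)},\qquad \Omega(\bar e,e)=4i\omega r(1-\nu r).\tag{18}
$$

On the gapless branch $r<0$, and on the gapped branch $0<\nu r\le1/2$. Hence $r(1-\nu r)$ is negative on the first and positive on the second.

The $(n,J,\theta)$ components of these projections are bounded uniformly in $k$. To see this, we check the two limits.

- As $|k|\to\infty$ on either branch, and as $k\to0$ on the gapped branch, $e$ stays bounded and $\Omega(\bar e,e)$ stays away from zero.
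- As $k\to0$ on the gapless branch, the first three entries of $e$ are $O(|k|^{-1})$, the last is $O(k^{-2})$, and $|\Omega(\bar e,e)|$ is comparable to $|k|^{-3}$.

Thus, for all real $k$ and $t$,

$$
\left|\left(e^{t\Lambda(k)}F\right)_{n,J,\theta}\right|\le C|F| ,\tag{19}
$$

where the case $k=0$ follows by continuity.

### 7.2. A resonant triad

Put $\xi=\omega-k$, $\eta=\omega+k$, $c=\kappa\sqrt{\nu-1}$ and $d=\kappa^2(\nu+1)$. Note that $d>c^2$. Then

$$
D=\xi^2\eta^2-c^2(\xi^2+\eta^2)-2d\,\xi\eta .
$$

For large $|\eta|$ its two roots are analytic in $1/\eta$ and have the expansion

$$
\xi=\Xi_\pm(\eta)=\pm c+\frac d\eta+O(\eta^{-2}).\tag{20}
$$

At $\xi=2c$ we have $D=3c^2\eta^2-4cd\,\eta-4c^4$. This is negative at $\eta=0$ and equals $\frac83c^2(d-c^2)>0$ at $\eta=-2c/3$. It therefore has a simple zero $\eta_*\in(-2c/3,0)$.

For a large parameter $L$, define three waves by

$$
\begin{aligned}
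(\xi_1,\eta_1)&=\left(\Xi_-(L),\,L\right),\\
(\xi_2,\eta_2)&=\left(\Xi_+(L+\eta_2)-\Xi_-(L),\ \eta_2\right),\\
(\xi_3,\eta_3)&=-\left(\Xi_+(L+\eta_2),\ L+\eta_2\right).
\end{aligned}
$$

The implicit function theorem gives $\eta_2=\eta_*+o(1)$, analytic in $1/L$, such that the second wave also satisfies $D=0$. By (20), $\xi_2=2c+O(L^{-2})$.

The phases $\Phi_j=k_jx-\omega_jt$ sum to zero. The numbers $|k_j|$ are nonzero and distinct. Waves 1 and 2 are gapless with $\omega>0$, and wave 3 is gapped with $\omega<0$. Consequently,

$$
\omega_jr_j(1-\nu r_j)<0,\qquad j=1,2,3 .\tag{21}
$$

The coupling constant of the triad will be

$$
\Gamma=\sum_jk_jr_j=\kappa^2\sum_j\left(\frac1{\xi_j}-\frac1{\eta_j}\right)
\ \xrightarrow[L\to\infty]{}\ \kappa^2\left(\frac1{|\eta_*|}-\frac3{2c}\right)>0 .\tag{22}
$$

We can choose $L$ so that no combination $m_1\Phi_1+m_2\Phi_2$ is resonant, apart from $0$ and $\pm\Phi_j$. There are two cases.

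*Case $m_1=0$, $|m_2|\ge2$.* Equation (16) gives

$$
D(m_2k_2,m_2\omega_2)=m_2^2(m_2^2-1)(\xi_2\eta_2)^2\ne0 .
$$

*Case $m_1\ne0$.* The combination has

$$
\eta=m_1L+O(1),\qquad \xi=(2m_2-m_1)c+\frac{m_1d}{L}+O(L^{-2}).
$$

By (20), it can be resonant for all large $L$ only if $2m_2-m_1=\pm1$ and $m_1=1/m_1$. These conditions select $\pm\Phi_1$ and $\pm\Phi_3$. For every other pair, $D/L^2$ is a nonzero analytic function of $1/L$ on a common neighbourhood of zero, and so has countably many zeros.

We fix a large $L$ outside the resulting countable set.

### 7.3. Proof of Proposition 4 for $\nu>1$

*Approximate solution.* Put $\zeta_j=z_j(t)e^{i\Phi_j}$. We construct a real polynomial $Q_M(\zeta,\bar\zeta)$ of degree $M$, with linear part $\sum_je_j\zeta_j+\text{c.c.}$ At the same time we construct polynomial equations $\dot z_j=R_j(z,\bar z)$. Here $R_j$ starts at degree two and contains only monomials carrying the phase $\Phi_j$.

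We proceed by degree. The coefficient of a monomial with phase $kx-\omega t$ must solve a linear equation with matrix $-i\omega-\Lambda(k)$ and a right side known from lower degrees. There are three cases.

1. If the phase is nonresonant, the matrix is invertible.
2. If the phase is $\pm\Phi_j$, the matrix has a simple zero eigenvalue. We choose the corresponding coefficient of $R_j$ to remove the component (18) of the right side.
3. If the phase is zero, we set the $n$ and $\chi$ coefficients to zero, which solves the first equation of (15). The second and third equations determine the $\theta$ and $J$ coefficients. The remainder in the fourth equation depends only on $t$. We absorb it by adding a function of $t$ to $\chi$, which does not affect the other equations.

The residual in (15) is then $O(|z|^{M+1})$.

*Amplitude equations.* The only quadratic monomial with phase $\Phi_1$ is $\bar\zeta_2\bar\zeta_3$. Its coefficient in $\mathcal N$ is

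$$
F=4\kappa^2\left(0,\ -\bar n_2-\bar n_3,\ 0,\ 1\right),\qquad \bar n_j=ik_jr_j .
$$

Hence $\Omega(\bar e_1,F)=4i\kappa^2\Gamma$, and (18) gives

$$
\dot z_1=\frac{\kappa^2\Gamma}{\omega_1r_1(1-\nu r_1)}\,\bar z_2\bar z_3+O(|z|^3).
$$

The other two equations follow by cyclic permutation. By (21) and (22), the three coefficients are nonzero and have the same sign. A real rescaling of the amplitudes brings the system to the form

$$
\dot z_1=\bar z_2\bar z_3+O(|z|^3),\qquad \dot z_2=\bar z_3\bar z_1+O(|z|^3),\qquad \dot z_3=\bar z_1\bar z_2+O(|z|^3).
$$

*Growth.* Let $Y=\mathrm{Re}(z_1z_2z_3)/|z|^3$. By the arithmetic–geometric mean inequality,

$$
\frac{d|z|}{dt}=3Y|z|^2+O(|z|^3),\qquad \dot Y\ge|z|\left(3|Y|^{4/3}-9Y^2\right)+O(|z|^2).
$$

At $Y=1/8$ the bracket equals $3/64>0$. The region $Y\ge1/8$ is therefore forward invariant as long as $|z|\le\delta$, for a small $\delta$ depending on $M$. In this region

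$$
\frac{d|z|}{dt}\ge\frac{|z|^2}{4}.\tag{23}
$$

We start at $z_j=\epsilon/\sqrt3$, where $Y=3^{-3/2}>1/8$. Then $|z|$ reaches $\delta$ at a time $T\le4/\epsilon$.

*Error estimate.* Take the exact quasi-periodic solution with the same data as $Q_M$. Let $E(t)$ be the norm of the $(n,J,\theta)$ components of the difference. The nonlinearity depends only on these components. By (19), as long as $E\le|z|$,

$$
E(t)\le\int_0^t\left(C_1|z|E+C_M|z|^{M+1}\right)d\tau .
$$

The constant $C_1$ is determined by (19), the linear part of $Q_M$ and the quadratic part of $\mathcal N$. It is independent of $M$, provided that $\delta$ is chosen small after $M$.

By (23), $d\tau\le4\,d|z|/|z|^2$. Gronwall's inequality then gives

$$
E(t)\le4C_M\int_\epsilon^{|z(t)|}\left(\frac{|z(t)|}{y}\right)^{4C_1}y^{M-1}dy\le C_M'|z(t)|^M
$$

if we fix $M>4C_1+2$. For small $\delta$ this improves the assumption $E\le|z|$, so the estimate holds up to time $T$.

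At that time, $P=\theta+O(\delta^2)$ is a sum of three sinusoids, up to $O(\delta^2)$. Their wavenumbers are distinct and their total amplitude is comparable to $\delta$. The mean square of $P$ on every sufficiently long interval is therefore bounded below by a fixed positive number. This completes the proofs of Proposition 4 and Theorem 2. ∎

## 8. Conclusion

We have classified the nonlinear stability of the dark and bright pseudospin domain walls of the quasi-one-dimensional NLDE. When the interaction is Lorentz invariant, the two chiral components of the stress tensor are transported unchanged. They provide the variational principle that the Dirac energy lacks. Single solitons and well-separated trains then keep their shape for all time, with an error proportional to the initial one. For every other interaction in the family, an arbitrarily small smooth perturbation grows to a fixed size. For $\nu>1$ this happens even though every bulk frequency is real.

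These results concern the mean-field equation without a trap. The stable line requires inter-sublattice terms as large as the on-site interaction, whereas such terms are small in the $^{87}$Rb setting of [4, 5]. We have not proposed a way to engineer them. Theorem 2 bounds the lifetime only from above. The precise rate at which the lifetime diverges as $\nu\to1$, and the effect of quantum fluctuations on the stable solitons, remain open.

## Appendix. Proof of Lemma 3

Let $\gamma=\|h\|$. If $x<x'$ and $\vartheta(x')<\vartheta(x)$, then

$$
\int_{\vartheta(x')}^{\vartheta(x)}|\sin\phi|\,d\phi=-\int_x^{x'}\left(2\kappa\sin^2\vartheta+h|\sin\vartheta|\right)\le\frac{\gamma^2}{8\kappa}.
$$

For small $\gamma$, therefore, $\vartheta$ never decreases by more than $\pi/20$.

*Splitting into single kinks.* Choose $y_0<\dots<y_N$ with $\vartheta(y_j)=j\pi$ and with $\vartheta$ constant on each side of $[y_0,y_N]$. On $[y_{j-1},y_j]$, let $\vartheta_j$ be $\vartheta-(j-1)\pi$ truncated to $[0,\pi]$. Extend it by $0$ to the left and by $\pi$ to the right. Then, almost everywhere,

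$$
\vartheta_j'=2\kappa\sin\vartheta_j+h_j,\qquad |h_j|\le|h| .
$$

The remainder $\vartheta_0=\vartheta-\sum_{j\ge1}\vartheta_j$ satisfies $|\vartheta_0|\le\pi/20$. On each component of the set $\{\vartheta_0\ne0\}$, it vanishes at both ends and obeys $\vartheta_0'=2\kappa|\sin\vartheta_0|+h$. When we square $h$ and integrate over the component, the cross term drops out:

$$
\int\left(\vartheta_0'^2+4\kappa^2\sin^2\vartheta_0\right)=\int h^2 .
$$

Summing over the components gives $\|\vartheta_0\|_{H^1}\le C\gamma$.

*Comparison with the exact kink.* Choose $X_j$ with $\vartheta_j(X_j)=\pi/2$. Write $\Theta_j=\Theta(\cdot-X_j)$ and $\phi=\vartheta_j-\Theta_j$. Then $\phi(X_j)=0$ and

$$
\phi'=2\kappa\,m(x)\phi+h_j,\qquad m=\cos\left(\frac{\vartheta_j+\Theta_j}{2}\right)\frac{\sin(\phi/2)}{\phi/2},\qquad |m|\le1 .
$$

To the right of $X_j$ we have $\vartheta_j\ge0.45\pi$. Beyond a fixed distance we also have $\Theta_j\ge0.9\pi$, and hence $m\le-1/\pi$. Symmetrically, $m\ge1/\pi$ beyond a fixed distance to the left. Integrating outward from $X_j$,

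$$
|\phi(x)|\le C\int e^{-2\kappa|x-x'|/\pi}|h_j(x')|\,dx' .
$$

Young's inequality and the equation for $\phi$ give $\|\vartheta_j-\Theta_j\|_{H^1}\le C\gamma$. Summing over $j$ proves the first bound of the lemma.

*Spacing.* For $1\le j<N$ we have $X_j<y_j<X_{j+1}$, with $\vartheta_j(y_j)=\pi$ and $\vartheta_{j+1}(y_j)=0$. The Sobolev inequality gives

$$
e^{-2\kappa(y_j-X_j)}\le C\gamma,\qquad e^{-2\kappa(X_{j+1}-y_j)}\le C\gamma .
$$

Multiplying these yields $e^{-\kappa(X_{j+1}-X_j)}\le C\gamma$. ∎
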